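\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\intC}{\int_{\mathcal C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Complete factorization of the correlation functions\\[.5ex]
of the XXZ chain at roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the static correlation functions of the XXZ chain when $q^2$ is a
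primitive $r$th root of unity, $r\ge3$. These anisotropies lie outside the
Fermionic basis approach, whose explicit formulae can have poles there. We show
that the correlation functions factorize further than for generic $q$. The
expectation value of every local operator, of any length and with or without a
magnetic field, is a polynomial in the derivatives of $2r-1$ functions of a
\emph{single} spectral parameter. These functions are moments of the solutions of
two linear integral equations. They obey one quadratic relation and no other. As a
consequence, at most $4n(r-1)$ of the correlation functions on $n$ sites are
algebraically independent. The proof starts from a Christoffel--Darboux formula
for the function $\omega$, which has no counterpart unless $q$ is a root of unity.
\end{abstract}

\section{Introduction}
Few interacting many-body systems allow an exact calculation of their correlation
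functions. For the spin-$\frac12$ XXZ chain
\begin{equation}
H_{\rm XXZ}=J\sum_j\bigl\{\sigma^x_{j-1}\sigma^x_j+\sigma^y_{j-1}\sigma^y_j
+\Delta(\sigma^z_{j-1}\sigma^z_j-1)\bigr\}-\frac h2\sum_j\sigma^z_j\,,
\qquad \Delta=\frac{q+q^{-1}}2\,,
\end{equation}
this is possible at short distances because the correlation functions factorize.
The phenomenon was first seen on multiple integrals \cite{BK} and was later
explained by the Fermionic basis \cite{BJMST,JMS,BJMS}. For generic $q$, every
correlation function is a polynomial in the Taylor coefficients of a function
$\rho$ of one spectral parameter and a function $\omega$ of two.

Finite temperature formulae for up to four sites were obtained in
\cite{BGKS,BDGKSW}. G\"ohmann, Kleinem\"uhl and Wei{\ss}e \cite{GKW} extended them
to $\langle\sigma^z_1\sigma^z_5\rangle$ and $\langle\sigma^x_1\sigma^x_5\rangle$.
They used an exponential form whose validity in a magnetic field they conjectured
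for spin-reversal invariant operators. The isotropic chain and quantum group
invariant operators are treated in \cite{DFS,Smirnov}. Recently Fukai
\cite{Fukai1,Fukai2} derived determinant and Pfaffian formulae for products of
local currents and of a closed two-form. He applied them to short operators and
expects these products to suffice for the generic XXZ chain.

The general theory does not cover roots of unity. They are excluded in the
construction of the Fermionic basis and in the proof of its completeness.
Moreover, the explicit formulae are singular at $\Delta=0$ for second neighbours
and at $\Delta=\pm\frac12$ for third neighbours \cite{BDGKSW}. The poles must
cancel, but evaluating the indeterminate expressions brings in derivatives of
$\omega$ with respect to $q$. It is therefore not clear which functions, or how
many, govern the model at these anisotropies. We answer this question for
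operators of arbitrary length. It turns out that no function of two variables is
needed.

Let us first collect the known results on which we build. We set
\begin{equation}
q=\re^\eta\,,\quad \eta=-\ri\gamma\,,\quad 0<\gamma<\pi\,,\qquad
t=q^2\,,\qquad y=q^\alpha\,,\qquad \eps=y-y^{-1}\,,
\end{equation}
where $\alpha$ is the disorder parameter. Consider the six-vertex model on a
cylinder with an even number $N$ of horizontal lines, carrying inhomogeneities
$\beta_1,\dots,\beta_N$. Let $T(\la,\kappa)$ be the monodromy matrix of a column,
twisted by $q^{\kappa\sigma^z}$. Denote the dominant eigenvector and eigenvalue of
its trace by $|\kappa\rangle$ and $\Lambda(\la|\kappa)$. For an operator $X$ on the
sites $1,\dots,n$ put $X^{(\alpha)}=q^{2\alpha S(0)}X$, where
$S(0)=\frac12\sum_{j\le0}\sigma_j^z$, and
\begin{equation}
Z^\kappa\{X^{(\alpha)}\}=
\frac{\langle\kappa+\alpha|\tr_{1,\dots,n}\{T_1(0,\kappa)\cdots T_n(0,\kappa)X\}|\kappa\rangle}
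{\langle\kappa+\alpha|\kappa\rangle\,\Lambda(0|\kappa)^n}\,,\qquad
\rho(\la)=\frac{\Lambda(\la|\kappa+\alpha)}{\Lambda(\la|\kappa)}\,.
\end{equation}
For $\alpha=0$ we write $\langle X\rangle$. Only the spin-zero part of $X$
contributes, so we assume that $X$ has spin zero.

The algebraic part of the theory is formulated in terms of creation operators
$\mathbf t^*_p,\mathbf b^*_p,\mathbf c^*_p$ and annihilation operators
$\mathbf b_p,\mathbf c_p$, $p\ge1$. We write $\zeta=\re^\la$, $\xi=\re^\nu$ and
denote by $\omega(\la,\nu)$ the function of \cite{JMS} multiplied by
$(\zeta/\xi)^{-\alpha}$.

\begin{theorem}[\cite{BJMST,JMS,BJMS,JMS13}]\label{th:fb}
Let $q$ and $\alpha$ be generic.
\begin{enumerate}
\item[(a)] $X^{(\alpha)}$ is a linear combination of monomials in
$\mathbf t^*_p,\mathbf b^*_p,\mathbf c^*_p$, $p\le n$, applied to
$q^{2\alpha S(0)}$. The coefficients are rational in $q$ and $y$.
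\item[(b)] The $\mathbf b_p,\mathbf c_p$ anticommute, do not enlarge the support of
$X^{(\alpha)}$, and annihilate it if $p>n$. Their matrix elements are rational in
$q$ and $y$, with denominators that divide products of $q$, $y$, $q^4-1$ and
$1-y^2q^m$, $m\in\mathbb Z$.
\item[(c)] Let $\omega_{kp}$ be the coefficient of
$(\zeta^2-1)^{k-1}(\xi^2-1)^{p-1}$ in $\omega/(\zeta^2\xi^2)$, and let
$\Omega=\sum_{k,p}\omega_{kp}\mathbf b_k\mathbf c_p$. The functional
$Z^\kappa\{\re^\Omega\,\cdot\,\}$ vanishes on the monomials that contain a
Fermion. On the others it is evaluated by replacing
$\sum_p(\zeta^2-1)^{p-1}\mathbf t^*_p$ with $2\rho(\la)$.
\end{enumerate}
\end{theorem}

The denominators in (b) can be read off from Section~2 of \cite{GKW}. Part (c) is
the theorem of Jimbo, Miwa and Smirnov in the form derived in Appendix~A of
\cite{GKW}.

The physical part is described by the Bethe roots $\la_a$ of $|\kappa\rangle$ and
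the function
\begin{equation}\label{aux}
\fa(\la)=q^{-2\kappa}\prod_{j=1}^N\frac{\sh(\la-\beta_j)}{\sh(\la-\beta_j+\eta)}
\prod_{a=1}^{N/2}\frac{\sh(\la-\la_a+\eta)}{\sh(\la-\la_a-\eta)}\,.
\end{equation}
Let $\mathcal C$ be a bounded contour that encloses $0$ and the Bethe roots, but no
other zero of $1+\fa$. The enclosed region must not meet its translates by
$\pm\eta$ modulo $\ri\pi$. Put
\begin{equation}
\rd m(\mu)=\frac{\rd\mu}{2\pi\ri\,\rho(\mu)(1+\fa(\mu))}\,,\qquad
K_\alpha(\la)=y^{-1}\cth(\la-\eta)-y\cth(\la+\eta)\,,
\end{equation}
and, for $\la,\nu$ inside $\mathcal C$, define $G$ and $\Psi$ by
\begin{align}
G(\mu,\nu)&=y^{-1}\cth(\mu-\nu-\eta)-\rho(\nu)\cth(\mu-\nu)
+\intC\rd m(\mu')\,K_\alpha(\mu-\mu')G(\mu',\nu)\,,\label{geq}\\
\Psi(\la,\nu)&=\intC\rd m(\mu)\,\bigl[y\cth(\mu-\la-\eta)-\rho(\la)\cth(\mu-\la)\bigr]
G(\mu,\nu)\,.\label{psi}
\end{align}

\begin{theorem}[Boos and G\"ohmann \cite{BG}]\label{th:bg}
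For the inhomogeneous quantum transfer matrix, with $\beta_{2j}$ close to $0$ and
$\beta_{2j-1}$ close to $\eta$,
\begin{align}
\rho(\nu)&=y^{-1}-\eps\intC\rd m(\mu)\,G(\mu,\nu)\,,\label{rho}\\
\omega(\la,\nu)&=2\Psi(\la,\nu)+\tfrac12K_\alpha(\la-\nu)
+\bigl(\rho(\la)-\rho(\nu)\bigr)\cth(\la-\nu)\,.\label{omega}
\end{align}
\end{theorem}

We call the data $N,\beta_j,\kappa$ \emph{admissible} at a given anisotropy if, near
this anisotropy and near $\alpha=0$, the eigenvalue $\Lambda(0|\kappa)$ is simple
and non-zero, \eqref{geq} is uniquely solvable, and \eqref{rho}, \eqref{omega}
hold. These are the standing assumptions of \cite{BG,GKW}. They imply that
$Z^\kappa$, $\rho$ and $\omega$ are analytic in $\gamma$ and $\alpha$.

We now introduce the functions that will replace $\rho$ and $\omega$. Let
$\alpha=0$, so that $\rho=1$, and let $K^+(\la)=\cth(\la-\eta)+\cth(\la+\eta)$.
Define
\begin{align}
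\ph_j(\nu)&=\intC\rd m(\mu)\,\re^{2j(\mu-\nu)}G(\mu,\nu)\,,&&j=0,\dots,r-1\,,
\label{phi}\\
\chi_j(\nu)&=\intC\rd m(\mu)\,\re^{2j(\mu-\nu)}H(\mu,\nu)\,,&&j=1,\dots,r-1\,,
\label{chi}
\end{align}
where $H$ solves a second equation with the kernel $K_0$,
\begin{multline}\label{heq}
H(\mu,\nu)=1+2\ph_0(\nu)-\cth(\mu-\nu-\eta)\\
+\intC\rd m(\mu')\bigl[K_0(\mu-\mu')H(\mu',\nu)-K^+(\mu-\mu')G(\mu',\nu)\bigr]\,.
\end{multline}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $t=q^2$ be a primitive $r$th root of unity, $r\ge3$.
\begin{enumerate}
\item[(i)] For every operator $X$ on $n$ consecutive sites there is a polynomial
$\Pi_X$ in the derivatives $\ph_j^{(k)}(0)$, $\chi_j^{(k)}(0)$, $0\le k\le2n-1$,
such that $\langle X\rangle=\Pi_X$ for all admissible data. Its coefficients depend
only on $X$ and $q$.
\item[(ii)] The $2r-1$ functions satisfy
\begin{equation}\label{quad}
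\sum_{j=1}^{r-1}\Bigl\{\bigl[(t^j-t^{-j})\ph_j+t^j-1\bigr]\chi_{r-j}
+t^j(1+\ph_j)\ph_{r-j}\Bigr\}+(1+\ph_0)\ph_0=0\,.
\end{equation}
The derivatives of \eqref{quad} generate all polynomial relations among the
$\ph_j^{(k)}(0)$, $\chi_j^{(k)}(0)$ that hold for all admissible data. Thus $\Pi_X$
is unique modulo these derivatives.
\item[(iii)] As functions of the data, at most $4n(r-1)$ of the correlation
functions on $n$ sites are algebraically independent.
\end{enumerate}
\end{theorem}

For instance, five functions of one variable determine all static correlation
functions at $\Delta=\pm\frac12$, and seven do so at $\Delta=\pm1/\sqrt2$. No
symmetry of $X$ is required, and the conjecture of \cite{GKW} is not used. Since
$\Pi_X$ is independent of $N$, the result carries over to the Trotter limit, which
describes the infinite chain at temperature $T$ and field $h$.

The plan of the paper is this. In Section~\ref{sec:phys} we express $\omega$
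through functions of one variable and determine the relations among them. In
Section~\ref{sec:corr} we first specialize $q$ and then send $\alpha$ to zero,
which proves Theorem~\ref{th:main}. Section~\ref{sec:concl} contains our
conclusions. The two appendices establish the algebraic independence on which both
limits rely.

\section{Construction of the physical part from functions of one variable}
\label{sec:phys}
In this section $t$ is a primitive $r$th root of unity, $r\ge3$, and the data are
admissible.

\subsection{A Christoffel--Darboux formula}
At a root of unity the commutator of $K_\alpha$ with multiplication by
$\re^{2r\mu}$ has finite rank. The kernel is therefore integrable in the sense of
Its, Izergin, Korepin and Slavnov \cite{IIKS}, and we can apply their method for
the resolvent.

Let $\alpha$ be small and set $L=K_\alpha-\eps$. Let $\tilde G$ solve the transposed
equation
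\begin{equation}\label{gtilde}
\tilde G(\mu,\nu)=y\bigl[\cth(\mu-\nu-\eta)-1\bigr]-\rho(\nu)\bigl[\cth(\mu-\nu)-1\bigr]
+\intC\rd m(\mu')\,L(\mu'-\mu)\tilde G(\mu',\nu)\,.
\end{equation}
It is uniquely solvable, since $L(\pm\mu)=K_0(\mu)$ at $\alpha=0$. For
$\alpha\ne0$ we define $\ph_j$ and $\chi_j$ by \eqref{phi} and \eqref{chi} with
$H=(G-\tilde G)/\eps$. Equation \eqref{rho} then reads
\begin{equation}\label{rhophi}
\rho=y^{-1}-\eps\ph_0=y-\eps(1+\ph_0)\,.
\end{equation}
Subtract \eqref{gtilde} from \eqref{geq} and use \eqref{rhophi} together with
$L(\mu)-L(-\mu)=-\eps K^+(\mu)$. This shows that $H$ satisfies \eqref{heq} with $L$
in place of $K_0$ and $\tilde G$ in place of $G$. Hence $\ph_j$ and $\chi_j$ are
analytic at $\alpha=0$, where they reduce to the functions of the introduction.

With the abbreviations
\begin{equation}
a_j=y^{-1}t^j-\rho+(y^{-1}t^j-yt^{-j})\ph_j\,,\qquad e_j=\re^{(r-2j)(\la-\nu)}
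\end{equation}
we set
\begin{align}
A(\la,\nu)&=\sum_{j=1}^{r-1}e_j\Bigl[y(t^j-t^{-j})\ph_{r-j}(\la)\ph_j(\nu)\notag\\
&\qquad\qquad+\bigl(yt^j-\rho(\nu)\bigr)\ph_{r-j}(\la)
-\bigl(yt^{-j}-\rho(\la)\bigr)\ph_j(\nu)\Bigr]\,,\label{defa}\\
B(\la,\nu)&=\sum_{j=1}^{r-1}e_j\Bigl[\chi_{r-j}(\la)a_j(\nu)
+t^j\ph_{r-j}(\la)\bigl(1+\ph_j(\nu)\bigr)\Bigr]\notag\\
&\qquad\qquad+\ch\bigl(r(\la-\nu)\bigr)\bigl(1+\ph_0(\la)\bigr)\ph_0(\nu)\,.
\end{align}
The substitution $j\to r-j$ shows that $A$ is antisymmetric.

\begin{lemma}\label{lem:cd}
For all small $\alpha$,
\begin{equation}\label{cd}
\Psi(\la,\nu)=\frac{A(\la,\nu)-\eps B(\la,\nu)}{\sh\bigl(r(\la-\nu)\bigr)}\,,\qquad
R(\nu):=B(\nu,\nu)=0\,.
\end{equation}
At $\alpha=0$ the second equation is \eqref{quad}.
\end{lemma}

\begin{proof}
Put $z=\re^{2\mu}$, $z'=\re^{2\mu'}$, $u=\re^{2\la}$, $v=\re^{2\nu}$, and regard $L$
as an integral operator with respect to $\rd m$. By \eqref{rhophi}, the equations
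for $G(\cdot,\nu)$ and $\tilde G(\cdot,\la)$ take the form $(1-L)G=s$ and
$(1-L^{\rm T})\tilde G=\tilde s$, where
\[
L=\frac{2y^{-1}z}{z-tz'}-\frac{2yz}{z-z'/t}\,,\qquad
s=\frac{2y^{-1}z}{z-tv}-\frac{2\rho(\nu)z}{z-v}\,,\qquad
\tilde s=\frac{2ytu}{z-tu}-\frac{2\rho(\la)u}{z-u}\,.
\]
Since $t^r=1$, summing geometric series gives
\begin{align*}
(z^r-z'^r)L&=2\sum_{j=0}^{r-1}(y^{-1}t^j-yt^{-j})\,z^{r-j}z'^j\,,\\
(z^r-v^r)s&=2\sum_{j=0}^{r-1}\bigl(y^{-1}t^j-\rho(\nu)\bigr)z^{r-j}v^j\,,\\
(z^r-u^r)\tilde s&=2\sum_{j=0}^{r-1}\bigl(yt^{-j}-\rho(\la)\bigr)u^{r-j}z^j\,.
\end{align*}
By the first two identities, the function $F=(z^r-v^r)G$ solves
\begin{equation}\label{feq}
(1-L)F=2\sum_{j=0}^{r-1}z^{r-j}v^ja_j(\nu)\,.
\end{equation}
Here $a_0=0$ by \eqref{rhophi}. We multiply \eqref{feq} by $\tilde G$ and
integrate. The left-hand side becomes $\intC\rd m\,\tilde sF$, to which we apply the
third identity. Denoting the moments of $\tilde G$ by
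$\tilde\ph_j=\ph_j-\eps\chi_j$, we obtain
\[
(u^r-v^r)\intC\rd m\,\tilde sG
=2\sum_{j=1}^{r-1}u^{r-j}v^j\tilde\ph_{r-j}(\la)a_j(\nu)
-2\sum_{j=0}^{r-1}u^{r-j}v^j\bigl(yt^{-j}-\rho(\la)\bigr)\ph_j(\nu)\,.
\]
According to \eqref{psi}, $\Psi=\intC\rd m\,\tilde sG+(y-\rho(\la))\ph_0(\nu)$.
After division by $2\re^{r(\la+\nu)}$ we therefore have
\begin{multline*}
\sh\bigl(r(\la-\nu)\bigr)\Psi=\sum_{j=1}^{r-1}e_j\Bigl[\tilde\ph_{r-j}(\la)a_j(\nu)
-\bigl(yt^{-j}-\rho(\la)\bigr)\ph_j(\nu)\Bigr]\\
-\eps\ch\bigl(r(\la-\nu)\bigr)\bigl(1+\ph_0(\la)\bigr)\ph_0(\nu)\,.
\end{multline*}
The right-hand side equals $A-\eps B$, because
$a_j+\eps t^j(1+\ph_j)=yt^j-\rho+y(t^j-t^{-j})\ph_j$.

Finally, $\Psi$ is regular at $\la=\nu$ and $A(\nu,\nu)=0$. Hence $\eps R=0$, and
$R=0$ holds at $\alpha=0$ by continuity.
\end{proof}

\subsection{\boldmath The functions $\hat\omega$ and $\hat\omega'$}
The explicit formulae of \cite{BDGKSW,GKW} are written in terms of
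\[
\hat\omega=-\omega\big|_{\alpha=0}\,,\qquad
\hat\omega'(\la,\nu)=-\tfrac12\partial_\alpha
\bigl(\omega(\la,\nu)-\omega(\nu,\la)\bigr)\big|_{\alpha=0}\,.
\]
Inserting \eqref{cd} into \eqref{omega} and using $\eps=2\eta\alpha+O(\alpha^3)$, we
obtain the following expressions for them.

\begin{corollary}
With $A$ and $B$ taken at $y=\rho=1$,
\begin{align}
\hat\omega(\la,\nu)&=-\frac{2A(\la,\nu)}{\sh\bigl(r(\la-\nu)\bigr)}
-\frac12K_0(\la-\nu)\,,\label{omhat}\\
\hat\omega'(\la,\nu)&=2\eta\,\frac{B(\la,\nu)+B(\nu,\la)}{\sh\bigl(r(\la-\nu)\bigr)}
+\frac\eta2K^+(\la-\nu)\,.
\end{align}
\end{corollary}

As a check, consider infinite temperature, where $p=1/(1+\fa)$ is constant. Then
$\ph_j=-p$ and $\chi_j=0$, and \eqref{quad} reduces to $\sum_{j=0}^{r-1}t^j=0$.
Equation \eqref{omhat} gives $\hat\omega=-\frac12(1-2p)^2K_0$, in agreement with
Appendix~A of \cite{GKW}.

The corollary also implies non-linear sum rules. For odd $r$ and $\alpha=0$ let
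$f_j=\ph_j+t^j/(1+t^j)$. Completing the square in \eqref{defa} gives
\begin{equation}
U(\la,\nu):=\sh\bigl(r(\la-\nu)\bigr)\Psi(\la,\nu)
+\sum_{j=1}^{r-1}e_j\frac{t^j-1}{t^j+1}
=\sum_{j=1}^{r-1}(t^j-t^{-j})\,e_j\,f_{r-j}(\la)f_j(\nu)\,.
\end{equation}
This antisymmetric kernel has rank at most $r-1$, so its Pfaffian on any $r+1$
points vanishes. At $\Delta=\pm\frac12$, for example,
$U_{12}U_{34}-U_{13}U_{24}+U_{14}U_{23}=0$, where $U_{ab}=U(\nu_a,\nu_b)$.

\subsection{Relations among the new functions}
\begin{proposition}\label{prop:ind}
Let $\alpha=0$ and $\ell\ge0$.
\begin{enumerate}
\item[(a)] The derivatives at zero of
$\ph_0,\dots,\ph_{r-1},\chi_1,\dots,\chi_{r-2}$ are algebraically independent
functions of the admissible data.
\item[(b)] A polynomial in $\ph_j^{(k)}(0),\chi_j^{(k)}(0)$, $k\le\ell$, vanishes for
all admissible data if and only if it lies in the ideal $I_\ell$ generated by
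$R^{(k)}(0)$, $k\le\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is proved in Appendix~\ref{app:strings}. For (b), view \eqref{quad} as the
equation of a quadric in $\mathbb C^{2r-1}$. Its quadratic part, restricted to the
variables $\ph_0,\ph_1,\chi_{r-1}$, is $\ph_0^2+(t-t^{-1})\ph_1\chi_{r-1}$. This has
rank three, so the quadric is irreducible.

The quadric is also smooth. At a singular point we would have $1+2\ph_0=0$ and
$a_j=0$ for all $j$. For even $r$ this is impossible, as $a_{r/2}=-2$. For odd $r$
it forces $\ph_j=-t^j/(1+t^j)$, and then
\[
R=-\sum_{j=0}^{r-1}|1+t^j|^{-2}\ne0\,.
\]

For $k\ge1$ the equation $R^{(k)}(0)=0$ is affine linear in the derivatives of order
$k$, and its linear part is the non-vanishing gradient of $R$. Thus $I_\ell$ defines
an iterated bundle of affine spaces over the quadric. It follows that $I_\ell$ is
prime and that its variety has dimension $(2r-2)(\ell+1)$.

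By Lemma~\ref{lem:cd} all admissible data are mapped into this variety. By (a) the
Zariski closure of their image has the same dimension. Hence it is the whole
variety.
\end{proof}

\section{Correlation functions}\label{sec:corr}
We fix $q_0$ such that $q_0^2$ is a primitive $r$th root of unity, $r\ge3$. The two
limits $q\to q_0$ and $\alpha\to0$ will be controlled by the same principle. A pole
in the coefficients of a formula for a regular quantity implies a relation among
the functions in that formula, and Proposition~\ref{prop:ind} lists all such
relations.

\subsection{The exponential form at a root of unity}
For generic $q$ and $\alpha$, parts (a) and (c) of Theorem~\ref{th:fb} show that
\begin{equation}\label{vx}
Z^\kappa\{\re^\Omega X^{(\alpha)}\}=V[X^{(\alpha)}]\,.
\end{equation}
Here $V[X^{(\alpha)}]$ is linear in $X$ and is a polynomial in $\rho^{(k)}(0)$,
$k<n$, with coefficients in $\mathbb C(q,y)$. By part (b), $\Omega$ acts nilpotently
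on the operators supported in $[1,n]$. Therefore
\begin{equation}\label{px}
Z^\kappa\{X^{(\alpha)}\}=V[\re^{-\Omega}X^{(\alpha)}]=:P_X\,,
\end{equation}
where $P_X$ is a polynomial in the derivatives of $\rho$ and $\omega$ at zero, of
order less than $n$ in each variable.

\begin{lemma}\label{lem:q}
For generic $y$ the coefficients of $P_X$ have no pole at $q=q_0$. Consequently
\eqref{px} holds at $q=q_0$ for all admissible data and all small $\alpha\ne0$.
\end{lemma}

\begin{proof}
Since $q_0^4\ne1$, the matrices of $\mathbf b_k$ and $\mathbf c_p$ are regular at
$q_0$ for generic $y$. It therefore suffices to consider $V$.

Suppose that $V[X^{(\alpha)}]$ has a pole at $q_0$. Its leading coefficient $V_0$ is
a non-zero polynomial in the $\rho^{(k)}(0)$ over $\mathbb C(y)$. For admissible
data and small $\alpha\ne0$, the left-hand side of \eqref{vx} remains bounded as
$q\to q_0$ at fixed $y$. Hence $V_0$ vanishes on these data.

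The substitution \eqref{rhophi} is invertible over $\mathbb C(y)$, so it turns $V_0$
into a non-zero polynomial in the $\ph_0^{(k)}(0)$. Multiply this polynomial by a
power of $\eps$ such that its coefficients are regular and not all zero at $y=1$.
Letting $\alpha\to0$, we obtain a non-trivial relation among the $\ph_0^{(k)}(0)$
that holds for all admissible data. This contradicts
Proposition~\ref{prop:ind}(a).

The last assertion follows by continuity in $q$.
\end{proof}

\subsection{Removing the disorder parameter}\label{sec:div}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $q=q_0$. Let $\mathcal A$ be the ring of polynomials in the symbols
$\ph_j^{(k)}(0),\chi_j^{(k)}(0)$, $k\le2n-1$, whose coefficients are rational
functions of $y$, regular at $y=1$. An element of $\mathcal A$ that vanishes
identically at $y=1$ is divisible by $\eps$. The $y$-dependent expressions
$R^{(k)}(0)$, $k\le2n-1$, belong to $\mathcal A$.

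By Lemma~\ref{lem:cd} we may write
\begin{equation}\label{cdreg}
\Psi(\la,\nu)=\frac{A(\la,\nu)-\eps\bigl(B(\la,\nu)-B(\nu,\nu)\bigr)}
{\sh\bigl(r(\la-\nu)\bigr)}\,.
\end{equation}
The numerator vanishes at $\la=\nu$ for arbitrary functions $\ph_j,\chi_j$. A
derivative of \eqref{cdreg} at zero of total order $k$ is thus a polynomial in the
derivatives of $\ph_j,\chi_j$ of order at most $k+1$. The same is true for the last
term in \eqref{omega}. Since $k\le2n-2$, all arguments of $P_X$ belong to
$\mathcal A$. Lemma~\ref{lem:q} now gives
\begin{equation}\label{pole}
Z^\kappa\{X^{(\alpha)}\}=\eps^{-D}\,\Pi\,,\qquad\Pi\in\mathcal A\,,
\end{equation}
for some $D\ge0$ and all small $\alpha\ne0$.

Suppose that $D>0$. The left-hand side of \eqref{pole} is analytic at $\alpha=0$,
and so are $\ph_j$ and $\chi_j$. Hence $\Pi|_{y=1}$ vanishes for all admissible data
at $\alpha=0$. By Proposition~\ref{prop:ind}(b) there are polynomials $h_k$ with
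complex coefficients such that
\[
\Pi\big|_{y=1}=\sum_kh_k\,R^{(k)}(0)\big|_{y=1}\,.
\]
Therefore
\begin{equation}\label{step}
\Pi'=\eps^{-1}\Bigl(\Pi-\sum_kh_k\,R^{(k)}(0)\Bigr)
\end{equation}
belongs to $\mathcal A$. Since $R$ vanishes on the data for \emph{all} small
$\alpha$, equation \eqref{pole} remains true with $\Pi'$ and $D-1$ in place of $\Pi$
and $D$.

After $D$ such steps the pole has disappeared. We can then set $\alpha=0$, which
proves (i). Part (ii) is contained in Lemma~\ref{lem:cd} and
Proposition~\ref{prop:ind}(b). Part (iii) holds because the variety of $I_{2n-1}$
has dimension $2n(2r-2)$.
\end{proof}

The simplest example is the magnetization,
$\langle\sigma^z_1\rangle=-1-2\ph_0(0)$.

\subsection{Remarks on the evaluation at finite temperature}
The proof is a finite algorithm for $\Pi_X$. One computes $P_X$ with the Fermionic
basis, sets $q=q_0$, inserts \eqref{omega}, \eqref{rhophi} and \eqref{cdreg}, and
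repeats the division \eqref{step}. Usually the divisions can be avoided, as the
relation $R=0$ is linear in the $\chi_j$.

\begin{corollary}
Suppose that $a_i(0)\ne0$ at $\alpha=0$ for some $i$, which is always the case for
even $r$. Keep all $\ph_j$, and all $\chi_j$ with $j\ne r-i$, at their values for
$\alpha=0$. Determine $\chi_{r-i}$ as a function of $y$ from $R=0$, and define
$\rho$ and $\omega$ by \eqref{rhophi}, \eqref{cd} and \eqref{omega}. Then $P_X$
tends to $\langle X\rangle$ as $y\to1$.
\end{corollary}

\begin{proof}
By Section~\ref{sec:div}, $P_X$ is congruent modulo the $R^{(k)}(0)$ to an element of
$\mathcal A$ that equals $\Pi_X$ at $y=1$. The modified functions satisfy $R=0$ and
tend to the true ones as $y\to1$.
\end{proof}

Thus no integral equation has to be solved for $\alpha\ne0$, and no derivative with
respect to $q$ is needed.

In the Trotter limit $\kappa=\ri h/(2\gamma T)$, and $\fa$ is determined by the usual
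non-linear integral equation \cite{Kluemper,GKW},
\begin{equation}
\ln\fa(\la)=-\frac hT+\frac{2\ri J\sin\gamma}T\bigl(\cth\la-\cth(\la-\ri\gamma)\bigr)
-\intC\frac{\rd\mu}{2\pi\ri}\,K_0(\la-\mu)\ln\bigl(1+\fa(\mu)\bigr)\,.
\end{equation}
For $T>0$ the Bethe roots remain in a bounded region. We can therefore keep
$\mathcal C$ bounded, and the moments \eqref{phi}, \eqref{chi} converge together with
$\fa$. Then $\Pi_X$ gives the thermal expectation value of $X$. We use the Trotter
limit here under the same assumptions as \cite{BG,GKW}. For the free energy and the
non-linear integral equation it has been made rigorous at high temperature in
\cite{GGKS}.

\subsection{Comparison with generic anisotropy}
The reduction to functions of one variable is special to roots of unity.

\begin{proposition}\label{prop:gen}
If $q$ is not a root of unity, then the derivatives
$\partial_\la^k\partial_\nu^l\hat\omega(0,0)$, $k\le l$, are algebraically
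independent functions of the admissible data.
\end{proposition}

The proof is given at the end of Appendix~\ref{app:strings}. For such $q$ there are
$n(n+1)/2$ independent derivatives of $\hat\omega$ of order less than $n$ in each
variable. They cannot all be polynomials in $O(n)$ derivatives of finitely many
functions of one variable, as they are at a root of unity by \eqref{omhat}.

\section{Conclusions}\label{sec:concl}
We have extended the factorization of the correlation functions of the XXZ chain to
all roots of unity with $q^4\ne1$, for local operators of any length and in any
magnetic field. At these points the physical part consists of $2r-1$ functions of
one variable, which are subject to a single quadratic relation. This is reminiscent
of the truncation of the thermodynamic Bethe Ansatz at rational $\gamma/\pi$
\cite{TS}. The remaining point in the critical regime, $\Delta=0$, is solved by free
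Fermions.

The polynomials $\Pi_X$ are given by an algorithm, which we have not implemented on
a computer. It would be interesting to have a closed formula for them, as well as a
basis of local operators that is adapted to the functions $\ph_j$ and $\chi_j$. We
also note that for $T=h=0$ the Bethe roots fill the real axis. The moments need not
converge separately in that case, and the limit has to be taken on $\Pi_X$ as a
whole.

\appendix
\numberwithin{equation}{section}
\section{From the quantum transfer matrix to discrete measures}\label{app:discrete}
In both appendices $\alpha=0$. The definitions of $\Psi$, $\ph_j$ and $\chi_j$ still
make sense if $\rd m$ is replaced by a discrete measure with weights $w_1,\dots,w_M$
at points $\la_1,\dots,\la_M$. The integral equations then become finite linear
systems, whose solutions are rational in $w_a$ and $z_a=\re^{2\la_a}$. The next lemma
holds whether or not $q$ is a root of unity.

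\begin{lemma}\label{lem:disc}
If a polynomial in the derivatives at zero of $\Psi,\ph_j,\chi_j$ vanishes for all
admissible data, then it vanishes for all discrete measures, identically in $w_a$
and $z_a$.
\end{lemma}

\begin{proof}
Let $N=2M$, $g=q^{-2\kappa}$, $z=\re^{2\la}$, and introduce the monic polynomials
\[
Q(z)=\prod_{a=1}^M(z-z_a)\,,\qquad Y(z)=\prod_{j=1}^{2M}(z-\re^{2\beta_j})\,.
\]
From \eqref{aux} we find
\begin{equation}
p=\frac1{1+\fa}=\frac{Y(tz)Q(z/t)}{E(z)}\,,\qquad
E(z)=g\,Y(z)Q(tz)+Y(tz)Q(z/t)\,.
\end{equation}
We prescribe generic $z_a$ and require that the $\la_a$ be Bethe roots at which $p$
has residues $w_a$. This amounts to
\begin{equation}\label{linsys}
E(z_a)=0\,,\qquad 2z_aw_aE'(z_a)=Y(tz_a)Q(z_a/t)\,,\qquad a=1,\dots,M\,,
\end{equation}
a linear system for the $2M$ lower coefficients of $Y$. For $w_a=0$ it reduces to
$Y(z_a)=Y(tz_a)=0$. Its unique solution is then $Y=t^MQ(z)Q(z/t)$, for which
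$\fa=g$. Hence \eqref{linsys} defines $Y$ as a rational function of $g,z_a,w_a$.

Take $g>0$, the $z_a$ close to $1$, and the $w_a$ sufficiently small but non-zero.
Then half of the $\beta_j$ are close to $0$ and the other half close to $\eta$. The
only zeros of $1+\fa$ in a small disc around $0$ are the $\la_a$, and we take the
boundary of this disc as $\mathcal C$. The Bethe state is the dominant one: its
eigenvalue at $\la=0$ is close to $q^\kappa+q^{-\kappa}$, while the quantum transfer
matrix is close to its infinite temperature limit, which has rank one. Moreover,
$\det\bigl(\delta_{ab}-K_0(\la_a-\la_b)w_b\bigr)$ is close to $1$. By
Theorem~\ref{th:bg} these data are admissible. They form a Zariski dense set of
parameters $g,z_a,w_a$.

We now evaluate all integrals by residues. The poles at the $\la_a$ produce the
discrete measure. The poles at $\mu=\nu$ and $\mu=\la$ add terms that are polynomial,
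without constant term, in the Taylor coefficients of $p$ at $0$. The assumed
relation is therefore an identity between rational functions of $g,z_a,w_a$, and we
may let $g\to\infty$ in it.

In this limit, for $w_a\ne0$, the system \eqref{linsys} becomes
$Y(z_a)=Y'(z_a)=0$. Hence $Y\to Q^2$, and $p$ tends to zero uniformly near $\la=0$.
Only the discrete measure remains.
\end{proof}

\section{Strings and algebraic independence}\label{app:strings}
By Lemma~\ref{lem:disc} it suffices to prove independence for discrete measures. We
do so by taking residues on strings, a device familiar from the work of Feigin and
Stoyanovsky \cite{FS}.

Let $\theta(z,v)=(z+v)/(z-v)$ and $v=\re^{2\nu}$. In multiplicative variables the
kernels and driving terms in \eqref{geq} and \eqref{heq} are
\begin{equation}\label{kernels}
\begin{aligned}
K_0(z,z')&=\theta(z,tz')+\theta(z',tz)\,,&
s(z)&=\theta(z,tv)-\theta(z,v)\,,\\
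-K^+(z,z')&=-\theta(z,tz')+\theta(z',tz)\,,\qquad&
s^+(z)&=1-\theta(z,tv)\,.
\end{aligned}
\end{equation}
The Neumann series expresses $\ph_j$ as the sum of the \emph{chains}
\begin{equation}
(z_{a_1}/v)^j\,w_{a_1}K_0(z_{a_1},z_{a_2})\,w_{a_2}\cdots
K_0(z_{a_{k-1}},z_{a_k})\,w_{a_k}\,s(z_{a_k})\,,\qquad k\ge1\,.
\end{equation}
We call the factors $K_0$ the links of the chain. The series for $\chi_j$ consists
of three kinds of terms: chains with $s$ replaced by $s^+$, chains with exactly one
link replaced by $-K^+$, and products of two chains, which come from the term
$2\ph_0$ in \eqref{heq}.

A \emph{string} is a set of points $z,tz,\dots,t^dz$ with generic $z$. If $t$ is a
primitive $r$th root of unity we require $d\le r-2$. Then a link between two points
of a string is singular only if they are neighbours, and the pole is simple.

For a function $f$ of the above type we define $\delta f$ as follows. Take a measure
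supported on points $z_0,\dots,z_d$ and extract the coefficient of $w_0\cdots w_d$
in $f$. Divide by $\prod_{i<d}\theta(z_{i+1},tz_i)$ and let $z_i\to t^iz$. Only the
chains that run through the string from one end to the other survive. By
\eqref{kernels}, a link $-K^+$ contributes $+1$ if it leads from $z_i$ to $z_{i+1}$,
and $-1$ in the opposite direction. Therefore
\begin{equation}\label{delta}
\delta\ph_j=\sum_{(i,i')}\Bigl(\frac{t^iz}v\Bigr)^js(t^{i'}z)\,,\qquad
\delta\chi_j=\sum_{(i,i')}\Bigl(\frac{t^iz}v\Bigr)^j
\bigl[s^+(t^{i'}z)+(i'-i)\,s(t^{i'}z)\bigr]\,.
\end{equation}
The sums run over the set $\{(0,d),(d,0)\}$, which has a single element if $d=0$.

\begin{lemma}\label{lem:span}
Let $f_1,\dots,f_m$ be derivatives at zero of $\ph_j$, $\chi_j$ or $\Psi$. If the
vectors $(\delta f_1,\dots,\delta f_m)$ belonging to all strings span $\mathbb C^m$,
then $f_1,\dots,f_m$ are algebraically independent.
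\end{lemma}

\begin{proof}
Suppose that a non-zero polynomial in the $f_l$ vanishes for all discrete measures.
Let $\Phi$ be its homogeneous part of lowest degree $k$. Then $k\ge1$, as the $f_l$
vanish for the zero measure.

Choose $k$ strings in generic relative position, with $M$ points in total. In the
relation, extract the coefficient of $w_1\cdots w_M$. Divide by the $M-k$ factors
$\theta$ that belong to neighbours within the strings, and pass to the limit as
above. A term survives only if it contains all these $M-k$ links. But a product of
$k'$ chains in which every point occurs once has exactly $M-k'$ links.

Hence only $\Phi$ contributes, and each of its $k$ factors contributes a single
chain running through one string. The limit is $k!$ times the polarization of
$\Phi$, evaluated on the $k$ vectors $\delta f$. It vanishes for generic strings,
and by continuity for all strings at which $\delta f$ is finite. Since these vectors
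span $\mathbb C^m$, we conclude that $\Phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}(a)]
We verify the hypothesis of Lemma~\ref{lem:span}. Suppose that a non-trivial linear
combination of derivatives at $\nu=0$ of
$\delta\ph_0,\dots,\delta\ph_{r-1},\delta\chi_1,\dots,\delta\chi_{r-2}$ vanishes for
all $z$ and all $d=0,\dots,r-2$. Let $\ell$ be the highest order of derivative that
occurs. Denote the coefficients of $\partial_\nu^\ell\delta\ph_j$ and
$\partial_\nu^\ell\delta\chi_j$ by $b_j$ and $c_j$, and set
\begin{equation}
\hat b(k)=\sum_{j=0}^{r-1}b_jt^{jk}\,,\qquad
\hat c(k)=\sum_{j=1}^{r-2}c_jt^{jk}\,,\qquad
\Gamma(k)=\hat b(k)-k\,\hat c(k)\,.
\end{equation}

As a function of $z$, the term $(i,i')$ of \eqref{delta} contributes a pole of order
$\ell+1$ at each of the two points where $t^{i'}z=t^e$, $e\in\{0,1\}$. At such a
point $t^iz=t^k$ with $k=i-i'+e$. The leading singularity is that of
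$\partial_\nu^\ell\theta(t^{i'-e}z,v)|_{\nu=0}$, multiplied by
\[
\hat b(k)+(i'-i-1)\,\hat c(k)=\Gamma(k)\quad\text{if }e=1\,,\qquad
-\hat b(k)-(i'-i)\,\hat c(k)=-\Gamma(k)\quad\text{if }e=0\,.
\]
Since $d\le r-2$, the only contribution to the pole at $z=t$ has $i'=0$, $e=1$ and
$k=d+1$. Likewise, the only contribution at $z=t^{-d}$ has $i'=d$, $e=0$ and $k=-d$.
Consequently
\begin{equation}
\Gamma(k)=0\qquad\text{for }k=2-r,\dots,r-1\,.
\end{equation}

The functions $\hat b$ and $\hat c$ have period $r$. For $k=2,\dots,r-1$ we thus
obtain
\[
r\,\hat c(k)=\Gamma(k-r)-\Gamma(k)=0\,.
\]
But $t^{-k}\hat c(k)$ is a polynomial in $t^k$ of degree at most $r-3$, and it
vanishes at $r-2$ distinct points. Hence all $c_j$ are zero. Then $\hat b(k)=0$ for
$k=0,\dots,r-1$, so all $b_j$ are zero as well. This contradicts the choice of
$\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
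By \eqref{omega} we may consider $\Psi$ instead of $\hat\omega$. Write $s_\nu$ for
the function $s$ in \eqref{kernels}. The function $\Psi$ is the sum of the chains
that start with $s_\la$ and end with $s_\nu$. Strings of any length are now allowed,
and for $d\ge1$
\[
\delta\Psi=s_\la(z)\,s_\nu(t^dz)+s_\la(t^dz)\,s_\nu(z)\,.
\]
Let $s_k=\partial_\nu^ks_\nu|_{\nu=0}$. A linear relation among the derivatives of
$\delta\Psi$ gives a symmetric matrix $C$ such that
$\sum_{k,l}C_{kl}\,s_k(z)s_l(z')$ vanishes on all the lines $z'=t^dz$, $d\ge1$. There
are infinitely many such lines, so this rational function vanishes identically. The
$s_k$ are linearly independent, because $s_k$ has a pole of order $k+1$ at $z=1$.
Hence $C=0$, and Lemma~\ref{lem:span} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDGKSW} H.~E. Boos, J.~Damerau, F.~G\"ohmann, A.~Kl\"umper, J.~Suzuki and
A.~Wei{\ss}e, \emph{Short-distance thermal correlations in the XXZ chain}, J. Stat.
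Mech. (2008) P08010.
\bibitem{BG} H.~Boos and F.~G\"ohmann, \emph{On the physical part of the factorized
correlation functions of the XXZ chain}, J. Phys. A \textbf{42} (2009) 315001.
\bibitem{BGKS} H.~E. Boos, F.~G\"ohmann, A.~Kl\"umper and J.~Suzuki,
\emph{Factorization of the finite temperature correlation functions of the XXZ chain
in a magnetic field}, J. Phys. A \textbf{40} (2007) 10699.
\bibitem{BJMS} H.~Boos, M.~Jimbo, T.~Miwa and F.~Smirnov, \emph{Completeness of a
fermionic basis in the homogeneous XXZ model}, J. Math. Phys. \textbf{50} (2009)
095206.
\bibitem{BJMST} H.~Boos, M.~Jimbo, T.~Miwa, F.~Smirnov and Y.~Takeyama, \emph{Hidden
Grassmann structure in the XXZ model II: creation operators}, Commun. Math. Phys.
\textbf{286} (2009) 875.
\bibitem{BK} H.~E. Boos and V.~E. Korepin, \emph{Quantum spin chains and Riemann zeta
function with odd arguments}, J. Phys. A \textbf{34} (2001) 5311.
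\bibitem{DFS} Ph.~Di Francesco and F.~Smirnov, \emph{OPE for XXX}, arXiv:1711.04123.
\bibitem{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the
representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079.
\bibitem{Fukai1} K.~Fukai, \emph{Calculating correlation functions in integrable spin
chains from local conserved charges and currents}, arXiv:2611.20181.
\bibitem{Fukai2} K.~Fukai, \emph{Calculating correlation functions in integrable spin
chains from local closed differential forms}, arXiv:2612.33004.
\bibitem{GGKS} F.~G\"ohmann, S.~Goomanee, K.~K. Kozlowski and J.~Suzuki,
\emph{Thermodynamics of the spin-1/2 Heisenberg--Ising chain at high temperatures: a
rigorous approach}, Commun. Math. Phys. \textbf{377} (2020) 623.
\bibitem{GKW} F.~G\"ohmann, R.~Kleinem\"uhl and A.~Wei{\ss}e, \emph{Fourth-neighbour
two-point functions of the XXZ chain and the Fermionic basis approach}, J. Phys. A
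\textbf{54} (2021) 414001.
\bibitem{IIKS} A.~R. Its, A.~G. Izergin, V.~E. Korepin and N.~A. Slavnov,
\emph{Differential equations for quantum correlation functions}, Int. J. Mod. Phys. B
\textbf{4} (1990) 1003.
\bibitem{JMS} M.~Jimbo, T.~Miwa and F.~Smirnov, \emph{Hidden Grassmann structure in
the XXZ model III: introducing the Matsubara direction}, J. Phys. A \textbf{42}
(2009) 304018.
\bibitem{JMS13} M.~Jimbo, T.~Miwa and F.~Smirnov, \emph{Fermions acting on
quasi-local operators in the XXZ model}, in: Symmetries, Integrable Systems and
Representations, Springer, 2013.
\bibitem{Kluemper} A.~Kl\"umper, \emph{Thermodynamics of the anisotropic spin-1/2
Heisenberg chain and related quantum chains}, Z. Phys. B \textbf{91} (1993) 507.
\bibitem{Smirnov} F.~Smirnov, \emph{Exact density matrix for quantum group invariant
sector of XXZ model}, arXiv:1804.08974.
\bibitem{TS} M.~Takahashi and M.~Suzuki, \emph{One-dimensional anisotropic Heisenberg
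model at finite temperatures}, Prog. Theor. Phys. \textbf{48} (1972) 2187.
\end{thebibliography}

\end{document}
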